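\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:extremal}}
\newtheorem*{thmB}{Theorem~\ref{thm:oval}}
\newtheorem*{thmC}{Theorem~\ref{thm:all}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tA}{\widetilde A}
\newcommand{\hb}{\hat b}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The largest roots of Ehrhart polynomials}
\author{Claude}
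\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in all sufficiently high dimensions, the standard reflexive simplex has the Ehrhart root of largest modulus among the lattice polytopes with an interior lattice point, as conjectured by Bey, Henk and Wills. For reflexive polytopes of every dimension, we replace the outermost oval in Pfeifle's root bound by an oval of asymptotically half the size. For arbitrary lattice polytopes we gain the same optimal factor~$2$ in the right half-plane, and a factor~$3/2$ in the left one. The proofs rest on new linear inequalities for $h^*$-vectors, which come from an addition theorem for subspaces of a field.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a lattice polytope of dimension $d\ge2$, put $n=d+1$, and expand the Ehrhart polynomial of $Q$ as
\[
  i_Q(z)=\sum_{j=0}^d a_jb_j(z),\qquad b_j(z)=\binom{z+d-j}{d}.
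\]
The $h^*$-vector $(a_0,\dots,a_d)$ consists of nonnegative integers \cite{Stanley80}, and $a_0=1$. We write $s$ for the degree of $a(t)=\sum a_jt^j$ and call $n-s$ the \emph{codegree}. It equals $1$ exactly when $Q$ has an interior lattice point.

The study of the complex roots of $i_Q$ in fixed dimension began in \cite{BDDPS}. Braun \cite{Braun} deduced $|z+\frac12|\le d(d-\frac12)$ from nonnegativity alone. After further work of Braun and Develin \cite{BD}, Pfeifle \cite{Pfeifle} determined exactly what nonnegativity implies. For non-real $z$, let $\angle_z[p,q]\in(0,\pi)$ be the angle subtended at $z$ by the real segment $[p,q]$, and set
\[
  \Theta_m(z)=\sum_{j=0}^{m-1}\angle_z[-j-1,j].
\]
The curves $\Theta_m=\pi,2\pi,\dots$ are nested ovals. Pfeifle's main theorem says that the non-real roots of the nonzero nonnegative combinations of the $b_j$ fill the region $\Theta_d\ge\pi$ inside the outermost oval, and that the real roots lie in $[-d,d-1]$. Let $D(c)$ be the union of the two closed discs with diameters $[0,\pm\ii c]$. After division by $d^2$, his region converges to $D(1/\pi)$. He also showed that a further linear inequality on the $a_j$ removes part of the region. To our knowledge, $1/\pi$ has remained the best constant in the quadratic bound for Ehrhart roots.

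The largest known roots are half as big. The standard reflexive simplex $\Delta_d=\conv\{e_1,\dots,e_d,-\sum e_j\}$ has $h^*$-vector $(1,\dots,1)$, and up to unimodular equivalence it is the only such polytope \cite{BHW}. Its roots of largest modulus are $\alpha_d=-\frac12+\ii\rho_d$ and $\overline{\alpha_d}$, where
\[
  \Theta_{d+1}(\alpha_d)=2\sum_{j=0}^d\arctan\frac{j+1/2}{\rho_d}=2\pi,
  \qquad \rho_d\sim\frac{d^2}{2\pi}.
\]
Bey, Henk and Wills \cite{BHW} conjectured that no $d$-polytope with an interior lattice point has a larger root; they treated $d\le3$. K\"olbl \cite{Koelbl} confirmed this in dimensions $d\le9$ for polytopes whose roots all have real part $-\frac12$. In general the roots stray far from that line \cite{Higashitani,OS}.

We prove the conjecture in high dimensions, whether size is measured from $0$ or from $-\frac12$.

\begin{thmA}
There is a $d_0$ with the following property. If $d\ge d_0$, and $Q$ has an interior lattice point and is not unimodularly equivalent to $\Delta_d$, then every root $z$ of $i_Q$ satisfies $|z|<|\alpha_d|$ and $|z+\frac12|<\rho_d$.
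\end{thmA}

For reflexive polytopes, the outermost oval in degree $d$ can always be replaced by the second oval in degree $d+1$.

\begin{thmB}
If $Q$ is reflexive, every non-real root of $i_Q$ satisfies $\Theta_{d+1}(z)\ge2\pi$. Equality occurs only for $Q\cong\Delta_d$ and $z\in\{\alpha_d,\overline{\alpha_d}\}$.
\end{thmB}

Our third result has no hypothesis on the polytopes.

\begin{thmC}
For infinitely many $d$, let $z_d$ be a root of the Ehrhart polynomial of a lattice $d$-polytope $Q_d$, and suppose that $z_d/d^2\to\xi$. Then $\xi\in D(\frac{2}{3\pi})$. If $\Real\xi\ge0$, or if $Q_d$ has codegree $o(d)$, then $\xi\in D(\frac1{2\pi})$.
\end{thmC}

In particular, all Ehrhart roots satisfy $|z|\le(\frac2{3\pi}+o(1))d^2$ and $\Real z\le(\frac1{4\pi}+o(1))d^2$. The second constant is within a factor $0.99999$ of the truth (Example~\ref{ex:sharp}). We have not computed $d_0$, and we do not know whether $\frac2{3\pi}$ can be lowered to $\frac1{2\pi}$; see Section~\ref{sec:open}.

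\subsection{Sketch of the method}

As in \cite{Braun,BD,Pfeifle}, we view the numbers $b_j(z)$ as vectors in the plane. Nonnegativity excludes a root as long as these vectors make less than half a turn. We want to allow a full turn.

\begin{itemize}
\item We show that the last $k$ coefficients of an $h^*$-vector never outweigh any $k$ consecutive coefficients among $a_1,\dots,a_d$ (Section~\ref{sec:ineq}). The idea of using the Kemperman--Scherk addition theorem in Ehrhart theory is due to Stapledon \cite{Stapledon16}, who applied it to the finite groups attached to the simplices of a triangulation. We apply a linear version to the whole Ehrhart ring at once.

\item An orthogonality relation on $\ZZ/n$ writes the value of $i_Q$ on the line $\Real z=-\frac12$ in terms of the slacks of these inequalities. Off the line, the maximum principle handles symmetric coefficient vectors (Section~\ref{sec:binomial}).

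\item At scale $d^2$, the roots become zeros of a Laplace transform. For polytopes with an interior point, a large root must lie near $\alpha_d$ on this scale, and there the slacks dominate the effect of asymmetry (Section~\ref{sec:large}).
\end{itemize}

\section{Linear inequalities for the coefficients}\label{sec:ineq}

\subsection{Overview}

For a vector $(a_0,\dots,a_d)$ and $0\le k\le n$, put
\[
  N=a_0+\dots+a_d,\qquad A_k=a_0+\dots+a_{k-1},\qquad T_k=N-A_{n-k}.
\]
Thus $T_k$ is the sum of the last $k$ entries. A \emph{triple} will mean an ordered triple $(j,k,l)$ of positive integers with $j+k+l=n$. We call a nonzero nonnegative vector \emph{admissible} if $a_j=a_{d-j}$ for all $j$ and $A_j+A_k+A_l\le N$ for all triples. Given the symmetry, the last condition says that $A_j+A_k\le A_{j+k}$ whenever $j+k\le n$.

\begin{theorem}\label{thm:window}
The $h^*$-vector of every lattice $d$-polytope satisfies
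\[
  a_{d-k+1}+\dots+a_d\ \le\ a_j+\dots+a_{j+k-1}
  \qquad(j,k\ge1,\ j+k\le n).
\]
In particular, $T_k+A_j+T_l\le N$ for every triple.
\end{theorem}

The case $j=1$ is Hibi's inequality \cite{Hibi90}, and further special cases follow from \cite{Stapledon16}. A similar inequality, with $a_1+\dots+a_k$ on the left and $j+k\le s$, was proved for spanning polytopes in \cite{HKN}. That one fails without the spanning hypothesis.

The $h^*$-polynomial $g(t)$ of the boundary of $Q$ is defined by
\begin{equation}\label{eq:g}
  (1-t)g(t)=a(t)-t^na(1/t),\qquad\text{that is,}\qquad g_k=A_{k+1}-T_k\quad(0\le k\le d).
\end{equation}
It is symmetric, and its coefficients are positive by the case $j=1$ above; compare \cite{Stapledon09}.

\begin{theorem}\label{thm:boundary}
For every lattice polytope, $(g_0,\dots,g_d)$ is admissible.
\end{theorem}

We also use Stanley's inequality \cite{Stanley91}:
\begin{equation}\label{eq:stanley}
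  A_k\le a_{s-k+1}+\dots+a_s=T_{k+d-s}\qquad(0\le k\le s+1).
\end{equation}
To measure the asymmetry of an $h^*$-vector, set
\[
  \beta_k=T_k-A_k=a_k-g_k\qquad(1\le k\le d),
\]
so that $\beta_k=\beta_{n-k}$. The symmetrized vector $\ta_j=\frac12(a_j+a_{d-j})$ has partial sums $\tA_k=A_k+\frac12\beta_k=T_k-\frac12\beta_k$.

\begin{corollary}\label{cor:slack}
Every lattice polytope satisfies $g(1)\le(n-s)N$ and
\begin{equation}\label{eq:slack}
  N-\tA_j-\tA_k-\tA_l\ \ge\ \tfrac16(\beta_j+\beta_k+\beta_l)\qquad\text{for all triples.}
\end{equation}
If $Q$ has an interior lattice point, then $0\le\beta_k\le a_k$, and $\ta$ is admissible.
\end{corollary}

\begin{proof}
By \eqref{eq:stanley}, $g_k\le a_{k-d+s}+\dots+a_k$, where entries with negative index are zero. Summing over $k$ gives the first claim. By Theorem~\ref{thm:window}, the left side of \eqref{eq:slack} is at least $\frac12(\beta_k+\beta_l-\beta_j)$; now average over the cyclic permutations of the triple. If $s=d$, then \eqref{eq:stanley} says $\beta_k\ge0$.
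\end{proof}

\subsection{Implementation}

For subspaces $V,W$ of an algebra, $VW$ denotes the span of all products. When $K$ is a field, the next lemma is a form of the linear Kemperman theorem of Eliahou and Lecouvey \cite{EL}; see \cite{BL} for related results in algebras. The proof uses the classical transform of additive number theory.

\begin{lemma}\label{lem:addition}
Let $K$ be a finite product of finite extensions of an infinite field $F$, and let $V,W\subseteq K$ be $F$-subspaces. If $1\in V$ and $VW$ contains no nonzero idempotent, then
\[
  \dim(V+VW)\ge\dim V+\dim W.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim W$, and may assume that there is a nonzero $w\in W$. If $VW\subseteq V$, then $VW$ contains all positive powers of $w$. These span a nonzero ideal of the reduced Artinian ring $F[w]$, and such an ideal contains a nonzero idempotent. Hence $VW\not\subseteq V$.

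Since $1\in V$ and $F$ is infinite, $V$ is spanned by units of $K$. So some unit $v\in V$ has $vW\not\subseteq V$. Put
\[
  V'=V+vW,\qquad W'=W\cap v^{-1}V\subsetneq W.
\]
Then $\dim V'+\dim W'=\dim V+\dim W$. Moreover $V'\subseteq V+VW$, and $V'W'\subseteq VW+(vW')W\subseteq VW$. The claim for $(V',W')$ therefore implies the claim for $(V,W)$.
\end{proof}

Let $R$ be the graded $\CC$-algebra spanned by the lattice points of the cone over $Q\times\{1\}$, and let $I$ be the ideal spanned by the interior ones. By theorems of Hochster, Danilov and Stanley, $R$ is a Cohen--Macaulay domain with graded canonical module $I$ \cite[Theorem~6.3.5]{BH}.

Choose faces $\emptyset=Q_{-1}\subset Q_0\subset\dots\subset Q_d=Q$ with $\dim Q_j=j$. Let $\theta_j$ be a generic linear combination of the monomials of those vertices that do not lie in $Q_{j-1}$. On the torus orbit of any $q$-dimensional face, $\theta_0,\dots,\theta_q$ restrict to generic Laurent polynomials with nonempty supports, so they have no common zero there. Hence $\theta_0,\dots,\theta_d$ is a linear system of parameters.

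It follows that $R$ and $I$ are free over $S=\CC[\theta_0,\dots,\theta_d]$. A homogeneous basis of $R$ has $a_k$ elements of degree $k$. By reciprocity, one of $I$ has $a_{n-k}$ elements of degree $k$. Let $F\subseteq K$ be the fraction fields of $S$ and $R$. Let $V_k$ and $W_k$ be the $F$-spans of the elements of degree at most $k$ in $R$ and in $I$, respectively. Then
\[
  \dim V_k=A_{k+1},\qquad \dim W_k=T_k,\qquad V_jW_k\subseteq W_{j+k}\subseteq V_{j+k}.
\]
In particular, $W_d$ is a hyperplane in $K$.

\begin{lemma}\label{lem:unit}
The hyperplane $W_d$ does not contain $1$.
\end{lemma}

This lemma is proved in the Appendix, together with Theorem~\ref{thm:boundary}.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Take $V=V_{j-1}$ and $W=W_k$. Then $VW\subseteq W_d$, so $1\notin VW$ by Lemma~\ref{lem:unit}. Since $V+VW\subseteq V_{j+k-1}$, Lemma~\ref{lem:addition} gives $A_j+T_k\le A_{j+k}$.
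\end{proof}

\section{The binomial coefficient basis}\label{sec:binomial}

\subsection{An orthogonality relation}

For a real sequence with $x_j=x_{d-j}$, put $\omega_k=x_k-x_{k-1}$ and $\Omega_{jkl}=\omega_j+\omega_k+\omega_l$. Note that $\omega_{n-k}=-\omega_k$.

\begin{lemma}\label{lem:identity}
If $a_j=a_{d-j}$ for all $j$, then
\begin{equation}\label{eq:identity}
  \sum_{j=0}^d a_jx_j=\frac Nn\sum_{j=0}^dx_j+\frac2{3n}\sum_{\text{triples}}\Omega_{jkl}\,(N-A_j-A_k-A_l).
\end{equation}
If $\omega_k$ is positive for $0\le k<n/2$ and concave on $0\le k\le n/2$, then $\Omega_{jkl}>0$ for all triples.
\end{lemma}

\begin{proof}
Put $\psi_k=kN/n-A_k$. Summation by parts gives
\[
  \sum a_jx_j=\frac Nn\sum x_j+\sum_{k=1}^d\psi_k\omega_k.
\]
Extend the values of $\psi$ and $\omega$ on $\{1,\dots,d\}$ to odd functions on $\ZZ/n$ that vanish at $0$. Both functions have sum zero, so
\[
  \sum_{j+k+l\equiv0}(\omega_j+\omega_k+\omega_l)(\psi_j+\psi_k+\psi_l)=3n\sum_{k=1}^d\psi_k\omega_k.
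\]
Terms with an index $0$ vanish. In the others, the representatives in $\{1,\dots,d\}$ add up to $n$ or $2n$, and negation shows that these two cases contribute equally. For a triple, $\psi_j+\psi_k+\psi_l=N-A_j-A_k-A_l$. This proves \eqref{eq:identity}.

The last claim is clear if $j,k,l<n/2$. If, say, $l\ge n/2$, concavity gives $\Omega_{jkl}=\omega_j+\omega_k-\omega_{j+k}\ge\omega_0>0$, with the original value of $\omega_0$.
\end{proof}

Taking $x=a$ in \eqref{eq:identity} shows that if all the slacks $N-A_j-A_k-A_l$ vanish, then $\sum a_j^2=N^2/n$. In that case $a$ is constant.

\subsection{On and off the line of symmetry}

We normalize the basis by $b_*=\frac12(b_{\lfloor d/2\rfloor}+b_{\lceil d/2\rceil})$ and write $\hb_j=b_j/b_*$. All zeros of $b_*$ are real, and
\begin{equation}\label{eq:ratio}
  \frac{b_{k+1}}{b_k}=\frac{z-k}{z+d-k},\qquad \hb_j(-1-z)=\hb_{d-j}(z).
\end{equation}

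\begin{lemma}\label{lem:on}
Let $z=-\frac12+\ii y$ with $y\ge\rho_d$, and put $x_j=\Real\hb_j(z)$ for $j\in\ZZ$. Then $x_j=x_{d-j}$, and $\omega_k$ is positive for $0\le k<n/2$ and concave on $0\le k\le n/2$. Moreover $\sum_{j=0}^dx_j\ge0$, with equality only for $y=\rho_d$.
\end{lemma}

\begin{proof}
The symmetry follows from \eqref{eq:ratio}, because $\bar z=-1-z$. The number $B_p(r)=\ii^{-p}\binom{z+r}p$ has argument
\[
  -\sum_{k=0}^{p-1}\arctan\frac{r-k-1/2}{y}.
\]
Since $\Theta_n(z)\le2\pi$, this lies in $(-\pi,0)$ whenever $1\le p\le d$ and $p/2<r\le n$. For $p=d$ and $r=\lceil d/2\rceil$ at most one term survives cancellation, so $b_*=c\,\ii^d$ with $c>0$. Pascal's rule now gives
\begin{align*}
  c\,\omega_k&=-\Imag B_{d-1}(d-k),\\
  c\,(\omega_{k-1}-2\omega_k+\omega_{k+1})&=\Imag B_{d-3}(d-k-1),\\
  c\,(x_0+\dots+x_d)&=-2\Imag B_n(n)=2|B_n(n)|\sin\tfrac12\Theta_n(z),
\end{align*}
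where the second line is zero for $d\le3$. For $0\le k<n/2$, the first line is positive and the second is nonpositive. The third is nonnegative and vanishes only for $y=\rho_d$.
\end{proof}

\begin{lemma}\label{lem:off}
If $\Imag z>0$, $\Real z>-\frac12$ and $\Theta_d(z)<2\pi$, then $\Imag(\hb_j+\hb_{d-j})<0$ for $0\le j<\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, the argument grows by $\angle_z[k-d,k]$ from $b_k$ to $b_{k+1}$, and these $d$ angles add up to $\Theta_d(z)$. For odd $d$ and $k=\frac{d-1}2$ we have $b_*/b_k=(z+\frac12)/(z+d-k)$, so passing through $b_*$ splits the middle segment at $-\frac12$.

Let $\phi$ be the total angle from $b_j$ to $b_*$, and $\phi'$ the total angle from $b_*$ to $b_{d-j}$. The segments contributing to $\phi'$ have midpoints to the right of $-\frac12$, and their mirror images in $-\frac12$ are the segments contributing to $\phi$. So $0<\phi<\phi'$ throughout the quadrant $\Imag z>0$, $\Real z>-\frac12$. Consider
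\[
  u=\Imag(\hb_j+\hb_{d-j})=-|\hb_j|\sin\phi+|\hb_{d-j}|\sin\phi'.
\]
At the given point $\phi+\phi'<2\pi$, so $u<0$ if $\phi'\ge\pi$.

It remains to show that $u<0$ on the open part $U$ of the quadrant where $\phi'<\pi$. The harmonic function $u$ is negative where $\phi'=\pi$, vanishes on the line $\Real z=-\frac12$, and tends to $0$ at infinity. On $U$ we have $u\le\Imag\hb_{d-j}$. The real rational function $\hb_{d-j}$ has no pole in $[-\frac12,\infty)$, except at $-\frac12$ when $d$ is odd. In that case $\liminf\phi'\ge\frac32\pi$ as $z\to-\frac12$ in the quadrant, so this pole is not in $\overline U$. Hence $\limsup u\le0$ on the whole boundary of $U$. As $\hb_j+\hb_{d-j}$ is not constant, the maximum principle gives $u<0$ on $U$.
\end{proof}

\subsection{Conclusion: the second oval}

\begin{theorem}\label{thm:oval}
If $a$ is admissible, every non-real root of $f=\sum a_jb_j$ satisfies $\Theta_{d+1}(z)\ge2\pi$. Equality occurs only if $a$ is constant and $z\in\{\alpha_d,\overline{\alpha_d}\}$. In particular, this holds for the Ehrhart polynomial of every reflexive polytope.
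\end{theorem}

\begin{proof}
By symmetry, we may consider a point with $\Imag z>0$, $\Real z\ge-\frac12$ and $\Theta_n(z)\le2\pi$.

If $\Real z>-\frac12$, then Lemma~\ref{lem:off} applies, because $\Theta_d<\Theta_n$. It shows that $f/b_*$ is a nontrivial nonnegative combination of $1$ and of numbers with negative imaginary part. So $f(z)\ne0$.

If $\Real z=-\frac12$, then Lemmas~\ref{lem:identity} and~\ref{lem:on} give $\Real(f/b_*)\ge0$. Equality forces $z=\alpha_d$ and the vanishing of all slacks, so that $a$ is constant.

Finally, the $h^*$-vector of a reflexive polytope is symmetric \cite{Hibi92}, and hence admissible by Corollary~\ref{cor:slack}.
\end{proof}

\begin{corollary}\label{cor:reflexive}
Every Ehrhart root of a reflexive $d$-polytope satisfies $|\Imag z|\le\rho_d$. If $d\ge6$, it satisfies $|z+\frac12|\le\rho_d$.
\end{corollary}

\begin{proof}
For fixed $\Imag z$, each term of $\Theta_n$ is largest at $\Real z=-\frac12$. This gives the first claim.

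Now let $r=|z+\frac12|>d+\frac12$, so that the root $z$ is not real. With $h=j+\frac12$, we have
\[
  \angle_z[-j-1,j]=\arctan\frac{2h|\Imag z|}{r^2-h^2}.
\]
Hence $2\pi\le\Theta_n(z)\le\Theta_n(-\frac12+\ii r)$, and $r\le\rho_d$. It remains to note that $\rho_d>d+\frac12$ for $d\ge6$. For $d\ge7$ this follows from $\arctan x\ge\pi x/4$ on $[0,1]$, and for $d=6$ from $\sum_{j=0}^6\arctan\frac{2j+1}{13}=3.25\ldots>\pi$.
\end{proof}

\section{Bounding the location of large roots}\label{sec:large}

\subsection{Zero-free sectors for $h^*$-polynomials}

A polynomial of degree $d$ with nonnegative coefficients can vanish at argument $\pi/d$. An $h^*$-polynomial cannot vanish so close to the positive axis.

\begin{proposition}\label{prop:sector}
For every lattice $d$-polytope, $a(t)\ne0$ in each of the regions
\[
  0<|t|\le1,\ \ |\arg t|<\frac{2\pi}{n}
  \qquad\text{and}\qquad
  |t|>1,\ \ |\arg t|\le\frac{3\pi}{n+s}.
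\]
\end{proposition}

\begin{proof}
Write $t=re^{\ii\vartheta}$. We may assume $\vartheta>0$.

\emph{The first region.} The sequence $x_j=\cos\vartheta(j-\frac d2)$ has $\omega_k=2\sin\frac\vartheta2\sin\vartheta(\frac n2-k)$. For $\vartheta<2\pi/n$ it satisfies the conditions in Lemma~\ref{lem:identity}. Applying that lemma to $g$, and using \eqref{eq:g} and Theorem~\ref{thm:boundary}, we get
\begin{equation}\label{eq:sine}
  \sum_ja_j\sin\vartheta\big(\tfrac n2-j\big)
  =\sin\tfrac\vartheta2\sum_jg_jx_j
  \ \ge\ \frac{g(1)}n\sin\frac{n\vartheta}2>0.
\end{equation}
For $r\le1$, multiplying the $j$-th term on the left by $r^{j-n/2}$ does not decrease it. Hence $\Imag\big(t^{-n/2}a(t)\big)<0$.

\emph{The second region.} Here $\vartheta s<\frac32\pi$, and a root would give $\sum a_jr^j\sin\vartheta(s-j)=0$. If $\vartheta s\le\pi$, all terms are nonnegative. They all vanish only if $a(t)=1$ or $a(t)=1-a_sr^s<0$, so $t$ is not a root.

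Now let $\vartheta s>\pi$. We claim that
\begin{equation}\label{eq:top}
  \sum_ja_j\sin\vartheta(s-j)\ge0.
\end{equation}
Fix $0<\gamma<\frac\pi2$. The indices $j\in[0,s]$ with $\sin\vartheta(s-j)<-\sin\gamma$ form a set $\{0,\dots,k-1\}$. If $k\ge1$, then $\gamma<\vartheta s-\pi\le2\pi-n\vartheta$, and therefore
\[
  k+d-s<n-\frac{\pi+\gamma}\vartheta<\frac{\pi-2\gamma}\vartheta.
\]
So at least $k+d-s$ consecutive indices in $[1,s]$ have $\sin\vartheta(s-j)\ge\sin\gamma$. By \eqref{eq:stanley} and Theorem~\ref{thm:window}, their coefficients add up to at least $T_{k+d-s}\ge A_k$. Integrating this comparison over the level $\sin\gamma$ proves \eqref{eq:top}.

Finally, multiply the $j$-th term of \eqref{eq:top} by $r^{j-s+\pi/\vartheta}$. No term decreases, and the term $j=0$ increases strictly. So the sum becomes positive.
\end{proof}

\subsection{Limiting behavior}

We pass to the coordinate
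\[
  \zeta=\sigma+\ii\tau=\frac{n^2}{z+1/2},
  \qquad\text{and put}\qquad u_j=\frac{j-d/2}n.
\]
On any fixed disc around $\zeta=0$, the functions $\hb_j$ are holomorphic for large $d$. By \eqref{eq:ratio}, $\hb_k/\hb_{k-1}=1-\zeta/n+O(n^{-2})$. Thus, uniformly on the disc and in the indices,
\begin{equation}\label{eq:expand}
  \hb_j=e^{-\zeta u_j}+O(n^{-1}),\qquad
  \hb_k-\hb_{k-1}=-\frac\zeta ne^{-\zeta u_k}+O(n^{-2}).
\end{equation}

Consider a sequence of lattice polytopes with $d\to\infty$. After passing to a subsequence, the probability measures with mass $a_j/N$ at $u_j$ converge weakly to a measure $\mu$ on $[-\frac12,\frac12]$, and $g(1)/(nN)$ converges to some $\delta\in[0,1]$. By \eqref{eq:expand},
\begin{equation}\label{eq:limit}
  \frac{i_Q}{Nb_*}\ \longrightarrow\ M(\zeta)=\int e^{-\zeta u}\,d\mu(u)
  \qquad\text{locally uniformly.}
\end{equation}

\begin{proposition}\label{prop:limit}
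Every zero of $M$ has $|\tau|\ge\frac32\pi$. If $\sigma\ge0$ or $\delta=0$, it has $|\tau|\ge2\pi$.
\end{proposition}

\begin{proof}
The function $M$ is also the locally uniform limit of $e^{\zeta d/(2n)}a(e^{-\zeta/n})/N$, and $M(0)=1$. By Proposition~\ref{prop:sector} and Hurwitz's theorem, it has no zeros with $|\tau|<\frac32\pi$, and none with $\sigma>0$ and $|\tau|<2\pi$.

Now let $0<\tau<2\pi$. The limit of \eqref{eq:sine} with $\vartheta=\tau/n$ is $\Imag M(\ii\tau)\ge\delta\sin\frac\tau2$. This finishes the proof if $\delta>0$.

Suppose that $\delta=0$. Then $\sum|\beta_k|\le N+g(1)=o(nN)$. As $\beta_k/N$ is the difference between the distribution functions of our discrete measure and of its mirror image, $\mu$ is symmetric. Apply \eqref{eq:identity} to $\ta$ and $x_j=\cos\tau u_j$. The weights $\Omega_{jkl}$ are positive and $O(1/n)$. By \eqref{eq:slack}, the last term of \eqref{eq:identity} is therefore at least $-O(\frac1n\sum|\beta_k|)=-o(N)$. Hence
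\[
  M(\ii\tau)\ge\tfrac2\tau\sin\tfrac\tau2>0.
\]
For $\sigma\ne0$, symmetry gives $\Imag M(\zeta)=\int\sinh(\sigma u)\sin(\tau u)\,d\mu$. The integrand has a constant strict sign for $0<|u|\le\frac12$. So the integral is nonzero unless $\mu$ is concentrated at $0$, and in that case $M\equiv1$.
\end{proof}

\begin{theorem}\label{thm:all}
For infinitely many $d$, let $z_d$ be a root of the Ehrhart polynomial of a lattice $d$-polytope $Q_d$, and suppose that $z_d/d^2\to\xi$. Then $\xi\in D(\frac2{3\pi})$. If $\Real\xi\ge0$, or if $Q_d$ has codegree $o(d)$, then $\xi\in D(\frac1{2\pi})$.
\end{theorem}

\begin{proof}
We may assume $\xi\ne0$. Then $\xi\in D(c)$ means $|\Imag(1/\xi)|\ge1/c$. By \eqref{eq:limit}, $1/\xi$ is a zero of $M$. Codegree $o(d)$ implies $\delta=0$ by Corollary~\ref{cor:slack}. Now apply Proposition~\ref{prop:limit}.
\end{proof}

The bounds on $|z|$ and $\Real z$ stated in the Introduction follow, because $z_d/d^2$ is bounded \cite{Braun}.

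\begin{example}\label{ex:sharp}
For every integer $m\ge1$, Higashitani \cite{Higashitani} constructed a lattice $d$-simplex with $a(t)=1+mt^{\lfloor n/2\rfloor}$. These give $M(\zeta)=(e^{\zeta/2}+m)/(m+1)$. By Hurwitz's theorem, the points $1/(2\log m\pm2\pi\ii)$ occur as limits $\xi$, and they all lie on the boundary of $D(\frac1{2\pi})$. For $m=23$ their real part exceeds $0.99999/(4\pi)$. This answers, up to that factor, the question raised in \cite{Higashitani} about the growth of the largest real part.
\end{example}

\subsection{Conclusion: the standard reflexive simplex is extremal}

\begin{theorem}\label{thm:extremal}
There is a $d_0$ with the following property. If $d\ge d_0$, and $Q$ has an interior lattice point and is not unimodularly equivalent to $\Delta_d$, then every root $z$ of $i_Q$ satisfies $|z|<|\alpha_d|$ and $|z+\frac12|<\rho_d$.
\end{theorem}

\begin{proof}
Suppose that there are counterexamples $(Q,z)$ in infinitely many dimensions. Pass to a subsequence as above; here $\delta=0$. Below, $c$ and $C$ denote positive constants independent of $d$, which may change from line to line.

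Summation by parts gives $i_Q/(Nb_*)=f_++f_-$, where
\[
  f_+=\frac1N\sum_{j=0}^d\ta_j\hb_j,\qquad
  f_-=\frac1{2N}\sum_{k=1}^d\beta_k(\hb_k-\hb_{k-1}).
\]
By \eqref{eq:ratio}, $f_+$ is an even and $f_-$ an odd function of $\zeta$, and both have real Taylor coefficients. Put
\[
  \tau_d=\frac{n^2}{\rho_d},\qquad \e=f_+(\ii\tau_d),\qquad
  \eta=\frac1{nN}\sum_k\beta_k.
\]
Then $\tau_d\to2\pi$ and $0\le\eta\le1/n$. By \eqref{eq:expand}, $|f_-|\le C\eta$ on $|\zeta|\le8$. Since $\ta$ is admissible, we also have
\begin{equation}\label{eq:tail}
  \tA_k\le N/\lfloor n/k\rfloor\le2kN/n.
\end{equation}

\smallskip
\emph{Step 1: the slack dominates the asymmetry.} We claim that
\begin{equation}\label{eq:dominate}
  \e>0,\qquad \eta\le Cn\e,\qquad \eta^2\le Cn^{-1/2}\e.
\end{equation}
Take $x_j=\Real\hb_j$ at $z=\alpha_d$, so that $\sum x_j=0$. By Lemmas~\ref{lem:identity} and~\ref{lem:on},
\[
  N\e=\frac2{3n}\sum_{\text{triples}}\Omega_{jkl}\,(N-\tA_j-\tA_k-\tA_l),
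  \qquad \Omega_{jkl}>0.
\]
If $\e=0$, all slacks vanish. Then $\ta$ is constant and $\beta=0$ by \eqref{eq:slack}, so $a=(1,\dots,1)$ and $Q\cong\Delta_d$. Hence $\e>0$.

By \eqref{eq:expand}, $\omega_k=\frac{2\pi}n\sin\frac{2\pi k}n+o(1/n)$. Concavity then gives $\omega_k\ge ck/n^2$ for $1\le k\le n/4$. For fixed $k\le n/2$, the antisymmetry of $\omega$ yields
\[
  \sum_{j+l=n-k}\Omega_{jkl}=(n-k-1)\omega_k+2(\omega_1+\dots+\omega_k)\ \ge\ ck/n.
\]
Here the first summand suffices for $k\le n/4$, and the second for larger $k$. Inserting \eqref{eq:slack}, we obtain
\[
  \sum_{k\le n/2}k\beta_k\le Cn^2N\e.
\]
As $\beta_k=\beta_{n-k}$, this implies $\eta\le Cn\e$.

Next, split the sum defining $\eta$ at $k_0=\lceil\sqrt n\,\rceil$. By \eqref{eq:tail}, $\sum_{k<k_0}\beta_k\le A_{k_0}\le2k_0N/n$. So $\eta\le Cn^{-3/2}+Cn^{1/2}\e$. Multiply by $\eta$, and use $\eta\le Cn\e$ in the first term and $\eta\le1/n$ in the second. This completes the proof of \eqref{eq:dominate}.

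\smallskip
\emph{Step 2: the root is near $\alpha_d$ or its conjugate.} Let $\zeta=\sigma+\ii\tau$ correspond to the root $z$. After conjugation we may assume $\tau\ge0$. A counterexample has $|z+\frac12|\ge\rho_d-\frac12$, so $|\zeta|\le2\pi+o(1)$. By \eqref{eq:limit} and Proposition~\ref{prop:limit}, $\zeta\to2\pi\ii$ and $M(2\pi\ii)=0$.

In particular, $\mu$ is not concentrated at $0$. By \eqref{eq:tail} and symmetry, it has no atoms at $\pm\frac12$. Therefore
\[
  \kappa=\int u\sin(2\pi u)\,d\mu(u)>0.
\]
Let $\varphi(v)=f_+(\ii v)$, which is real for real $v$. Since $f_+\to M$ together with its derivatives, $\varphi'=-\kappa+o(1)$ on the interval between $\tau$ and $\tau_d$.

\smallskip
\emph{Step 3: the root is smaller than $\alpha_d$.} Taylor's formula at $\ii\tau$ and Cauchy's estimates give
\[
  0=f_+(\zeta)+f_-(\zeta)
   =\varphi(\tau)-\ii\sigma\varphi'(\tau)+f_-(\ii\tau)+O(\sigma^2+\eta|\sigma|).
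\]
The term $f_-(\ii\tau)$ is purely imaginary and $O(\eta)$. As $\sigma\to0$, the imaginary part of this equation shows that $\sigma=O(\eta)$. The real part then shows that $\varphi(\tau)=O(\eta^2)$, which is $o(\e)$ by \eqref{eq:dominate}.

Since $\varphi(\tau_d)=\e$, the mean value theorem gives $\tau-\tau_d=(1+o(1))\e/\kappa$. Consequently
\[
  |z+\tfrac12|^2\le\frac{n^4}{\tau^2}\le\rho_d^2-cn^4\e,
  \qquad
  |\Real z+\tfrac12|\le Cn^2\eta\le Cn^3\e.
\]
For large $d$ we conclude that $|z+\frac12|<\rho_d$ and
\[
  |z|^2=|z+\tfrac12|^2-(\Real z+\tfrac12)+\tfrac14<\rho_d^2+\tfrac14=|\alpha_d|^2.
\]
This contradicts the choice of $(Q,z)$.
\end{proof}

\section{The remaining cases}\label{sec:open}

One would like to know that $\Delta_d$ has the largest root among \emph{all} lattice $d$-polytopes, apart from low dimensions in which the root $-d$ of a unimodular simplex competes with it. We fall short of this in two ways.

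First, for $d<d_0$ we only have the results on reflexive polytopes in Theorem~\ref{thm:oval} and Corollary~\ref{cor:reflexive}.

Second, our bounds for polytopes without interior points are asymptotic, and one case escapes the constant $\frac1{2\pi}$. This is the case of roots with real part of order $-d^2$, for polytopes of codegree proportional to $d$. It would be settled by showing that the first sector in Proposition~\ref{prop:sector} is also free of zeros outside the unit disc.

\section*{Appendix}

For a facet $\Phi$ of $Q$, we write $R_\Phi$, $I_\Phi$, $K_\Phi$ and $W_k(\Phi)$ for the objects attached to $\Phi$ as in Section~\ref{sec:ineq}. The functional $\lambda$ below is a toric residue. Flags of faces are used in a similar way in \cite{CCD}.

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
We use induction on $d$, starting from $W_0=0$ for a point.

As $I$ is the canonical module, $I\cong\Hom_S(R,S)(-n)$ \cite[Section~3.6]{BH}. So there is an $S$-linear map $\lambda\colon I\to S$ that lowers degrees by $n$, such that $(x,y)\mapsto\lambda(xy)$ is a perfect pairing $I\times R\to S$. Extend $\lambda$ to an $F$-linear form on $K$. It kills the hyperplane $W_d$, so we must show that $\lambda(1)\ne0$.

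Let $\Phi=Q_{d-1}$, and let $\pp$ be the kernel of $R\to R_\Phi$. The images of $\theta_0,\dots,\theta_{d-1}$ form a system of parameters for $R_\Phi$ of the same kind as before. Hence $\pp\cap S=\qq:=(\theta_d)$. The prime ideals of the other facets meet $S$ in nonzero primes that do not contain $\theta_d$. None of these is contained in $\qq$, so some $h\in S\smallsetminus\qq$ lies in all of them.

Since $I$ is the intersection of all the facet primes, $h\pp\subseteq I$. Therefore $\lambda(\pp)\subseteq S_\qq$ and $\theta_d\lambda(R)\subseteq S_\qq$. The rule
\[
  \bar\lambda(x)=\theta_d\lambda(x)\bmod\qq S_\qq
\]
thus defines an $S/\qq$-linear map from $R_\Phi$ to the fraction field of $S/\qq$. We extend it to $K_\Phi$.

This map is nonzero. Otherwise $\lambda(R)\subseteq S_\qq$, and so $\lambda(h'R)\subseteq S$ for some $h'\in S\smallsetminus\qq$. The perfect pairing would then give $h'\in I\subseteq\pp$, which is false.

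If $x$ is a monomial in $I_\Phi$ of degree at most $d-1$, then $\theta_dx$ lies in $I$ and has degree at most $d$. So $\bar\lambda(x)=0$. The kernel of $\bar\lambda$ is therefore the hyperplane $W_{d-1}(\Phi)$. By induction $\bar\lambda(1)\ne0$, and hence $\lambda(1)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The ring $\bar R=R/I$ is reduced and Gorenstein of dimension $d$ \cite[Proposition~3.3.18]{BH}, with Hilbert series $g(t)/(1-t)^d$. In this proof, let $S$ be generated by $d$ generic linear combinations of the vertex monomials, and let $F$ be its fraction field. Then $\bar R$ is free over $S$, and $K=F\otimes_S\bar R=\prod_\Phi K_\Phi$, the product being over all facets. The $F$-span $V_k$ of the elements of degree at most $k$ has dimension $g_0+\dots+g_k$.

Gorenstein duality gives a linear form $\lambda$ on $K$ whose kernel is the hyperplane $V_{d-1}$ and for which $\lambda(xy)$ is nondegenerate. In particular, $\lambda$ is nonzero on each factor $K_\Phi$. The monomials in $I_\Phi$ vanish on all other facets, so $W_{d-1}(\Phi)\subseteq V_{d-1}$. Hence
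\[
  \ker\lambda\cap K_\Phi=W_{d-1}(\Phi).
\]

Let $E\subseteq K$ be the $F$-algebra generated by the vertex monomials. The product of the vertex monomials of $\Phi$ is a nonzero element of $E\cap K_\Phi$. So $E$ contains the identity $e_\Phi$ of $K_\Phi$. The field $e_\Phi E$ contains every monomial from the lattice $\Lambda$ generated by the vertices of $\Phi\times\{1\}$.

We claim that $\lambda(e_\Phi E)\ne0$. The $S$-module $I_\Phi$ splits according to the cosets of $\Lambda$. The summand for $\Lambda$ itself is the interior ideal of $\Phi$, regarded as a lattice polytope with respect to $\Lambda$. As the $h^*$-vector of that polytope starts with $1$, this summand has a basis element of degree $d$. That element lies in $e_\Phi E$ but not in $W_{d-1}(\Phi)$, which proves the claim.

By the primitive element theorem, a generic $F$-linear combination $x\in V_1$ of the vertex monomials generates $E$. Let $e\in K$ be a nonzero idempotent. The rational function $c\mapsto\lambda\big(e/(x-c)\big)$ has the expansion $-\sum_{k\ge0}\lambda(ex^k)c^{-k-1}$ at infinity. It is nonzero, because $eE$ contains some $e_\Phi E$. There are only finitely many idempotents, so we can choose $c\in F$ such that $y=x-c$ is a unit and $\lambda(e/y)\ne0$ for all of them. Thus $y\in V_1$, and $yV_{d-1}$ contains no nonzero idempotent.

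For $j,k\ge1$ with $j+k\le n$, take $V=V_{j-1}$ and $W=yV_{k-1}$. Then $VW\subseteq yV_{d-1}$ and $V+VW\subseteq V_{j+k-1}$. By Lemma~\ref{lem:addition},
\[
  (g_0+\dots+g_{j-1})+(g_0+\dots+g_{k-1})\le g_0+\dots+g_{j+k-1}.
\]
Since $g$ is symmetric, it is admissible.
\end{proof}

\end{document}
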